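\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GradAlg}{GradAlg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sX}{{\mathcal X}}
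\newcommand{\sY}{{\mathcal Y}}
\newcommand{\hO}{\widehat{\mathcal O}}

\begin{document}
\title{Families of Artinian and one-dimensional truncations:\\
an elementary proof of Kleppe's comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\GradAlg^H(R)$ be the scheme of graded quotients with Hilbert
function $H$ of a polynomial ring $R$. Kleppe compared the dimensions, the
tangent spaces and the smoothness of these schemes at a quotient $B$ and at an
Artinian or one-dimensional truncation $A$ of $B$. His proof goes through
Andr\'e--Quillen cohomology. We derive both cases from one elementary lemma on
perturbing the generators of an ideal. The lemma gives explicit coordinates on
the deformations of the surjection $B\to A$. These show that the completed local
rings at $(A)$ and $(B)$ become isomorphic after adjoining power series
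variables, and Kleppe's formulas follow by counting the variables. No
obstruction theory is used, and his two alternative hypotheses on $B$ are
replaced by a single weaker one.

\medskip
\noindent {\bf AMS Subject Classification.} 14C05, 13D10, 13D02.

\noindent {\bf Keywords.} Postulation Hilbert scheme, Artinian algebra,
truncation, flat deformation, Koszul relation, normal module.
\end{abstract}

\section{Introduction}

The aim of this paper is to give a short proof of the main theorem of Kleppe's
paper \cite{K}, in both its one-dimensional and its Artinian form. Let $R$ be a
standard graded polynomial ring over an algebraically closed field $k$. The
scheme $\GradAlg^H(R)$ represents the functor of flat families of graded
quotients of $R$ which have Hilbert function $H$ and are Artinian or of positive
depth. Throughout,
$$B=R/I_B\longrightarrow A=R/I_A$$
is a graded surjection between two quotients which are Artinian or of positive
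depth, and $I_{A/B}=I_A/I_B$. We write $\hO_A$ for the completed local ring of
$\GradAlg^{H_A}(R)$ at $(A)$ and put $N_A=\Hom_R(I_A,A)$, and likewise for $B$.
The algebra $A$ is {\it unobstructed} if $\hO_A$ is regular.

Denote by $n_{1,i}$ the degrees of the minimal generators of $I_B$ and by
$n_{2,i}$ the degrees of the minimal relations among them, and set
$$\epsilon=\epsilon(A/B)=\sum_i\bigl[H_B(n_{1,i})-H_A(n_{1,i})\bigr].$$
Kleppe assumes one of the following conditions.

\smallskip
(a) \ $I_B$ is generated by a regular sequence, possibly empty.

(b) \ $B_v\simeq A_v$ for all $v\le\max_i n_{2,i}$, and $\dim R-\dim B\ge2$.

\smallskip\noindent
Since the relations of a regular sequence are generated by the Koszul relations,
each of them implies the condition we shall use:

\smallskip
(c) \ {\it The relations among the minimal generators of $I_B$ are generated by
Koszul relations together with relations of degrees $v$ in which
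$B_v\simeq A_v$.}

\smallskip\noindent
The one-dimensional case, treated in Section 2, is as follows.

\begin{theorem}\label{introone}
Assume {\rm (c)}. Let $A$ be Cohen--Macaulay of dimension one and degree $s$,
and let $\Proj(A)\hookrightarrow\Proj(B)$ be a local complete intersection of
codimension $r\ge0$. Suppose that for some integer $j$ we have $B_v\simeq A_v$
for $v<j$ and $\reg(A)\le j$. Then, with $\delta=rs$,
\begin{align}
\hO_A[[u_1,\dots,u_\epsilon]]&\simeq\hO_B[[t_1,\dots,t_\delta]],\label{iso}\\
\dim(N_A)_0&=\dim(N_B)_0+\delta-\epsilon,\label{tan}\\
\dim_{(A)}\GradAlg^{H_A}(R)&=\dim_{(B)}\GradAlg^{H_B}(R)+\delta-\epsilon,
\label{dim}
\end{align}
and $A$ is unobstructed if and only if $B$ is.
\end{theorem}

As in \cite{K}, the codimension may vary from point to point
(Theorem~\ref{mainone}). The Artinian case is treated in Section 3.

\begin{theorem}\label{introartin}
Assume {\rm (c)}, and let $F\to I_{A/B}$ be a minimal surjection from a graded
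free $B$-module. Suppose that for some integer $j$ the kernel of
$F\to I_{A/B}$ is generated in degrees $>j$ and $A_v=0$ for $v>j$. Then
\eqref{iso}--\eqref{dim} hold with $\delta=\dim\Hom_B(F,A)_0$, and $A$ is
unobstructed if and only if $B$ is.
\end{theorem}

Under (a) or (b), the formulas \eqref{tan} and \eqref{dim} and the statements on
unobstructedness are Theorems 1, 3, 12 and 29 of \cite{K}. Kleppe proves them by
showing that both projections from the scheme of pairs $(B\to A)$ are smooth,
which also yields \eqref{iso}. For this he uses the smoothness criteria of
\cite{K04}, Prop.~4, and verifies that the Andr\'e--Quillen cohomology groups
$\HH^2(R,B,I_{A/B})$ and $\HH^2(B,A,A)$ vanish in degree zero. In dimension one
the second vanishing rests on an exact sequence from the proof of \cite{KMMNP},
Thm.~9.16. Later, Erman (\cite{Er}, Prop.~3.1) treated the case
$I_A=I_B+\mm^j$, $j\ge\reg(I_B)+2$, by comparing tangent and obstruction spaces,
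and Farkas, Pandharipande and Sammartano \cite{FPS} gave a global version for
$j\gg0$. Obstructions for nested homogeneous ideals in general are studied by
Jelisiejew and Ma\'ndziuk \cite{JM}.

We keep Kleppe's idea of passing through pairs, but we list the deformations of
the pair directly. Lemma~\ref{key} concerns ideals $J\subset K$ of a ring $C$.
It says that the generators of $J$ can be moved freely inside a deformation of
$K$, provided their relations are Koszul or lie in degrees where $J$ and $K$
agree. We apply it three times:
\begin{center}
\begin{tabular}{l|ccc|c}
 & $C$ & $J$ & $K$ & parameters\\ \hline
deforming $B$, given $A$ & $R$ & $I_B$ & $I_A$ & $\epsilon$\\
deforming $A$, given $B$; $\dim A=1$ & $\sO_{Y,y}$ & ideal of $X$ & $\sO_{Y,y}$
 & $r\dim_k\sO_{X,y}$\\
deforming $A$, given $B$; $\dim A=0$ & $B$ & $I_{A/B}$ & $B$
 & $\dim\Hom_B(F,A)_0$
\end{tabular}
\end{center}
Here $X=\Proj(A)$, $Y=\Proj(B)$, and $y$ runs through the points of $X$.

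The ingredients of the lemma are classical. Flatness is tested by lifting
relations, as in Artin's lectures \cite{Ar}. The coordinates are those of the
usual charts of a Grassmannian, which underlie the multigraded Hilbert scheme of
Haiman and Sturmfels \cite{HS}; the principle that the degrees of generators and
relations control a family of ideals is also found there. Our contribution is
the observation that this one lemma replaces all the cohomology in Kleppe's
proof. We use no result of \cite{K}, \cite{K04} or \cite{KMMNP} beyond the
definition of $\GradAlg^H(R)$. The results of \cite{K} on duality and on level
algebras are not considered here.

\subsection{Preliminaries}

The letter $S$ always denotes an Artinian local $k$-algebra with maximal ideal
$\nn$ and residue field $k$. {\it Flat} means flat over $S$, {\it reduction}
means reduction modulo $\nn$, and {\it natural} means compatible with base
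change $S\to S'$. As $\nn$ is nilpotent, Nakayama's lemma holds for all
$S$-modules. Moreover an $S$-module $M$ is flat if and only if
$\Tor_1^S(M,k)=0$, and in that case any lift of a basis of $M/\nn M$ is a basis
of $M$ (\cite{Mat}, Thms.~7.10 and 22.3).

Let $\sC$ be a flat graded $S$-algebra with reduction $C$. Ungraded rings are
regarded as concentrated in degree zero. A {\it lifting} of a homogeneous ideal
$J\subset C$ is a homogeneous ideal $\sJ\subset\sC$ with image $J$ such that
$\sC/\sJ$ is flat. Then $\sJ$ is a direct summand of the $S$-module $\sC$, so
$\sJ$ is flat and $\sJ/\nn\sJ=J$.

By a {\it relation} among homogeneous elements $f_1,\dots,f_m\in C$ of degrees
$d_i$ we mean an element of the kernel of $\bigoplus_iC(-d_i)\to C$,
$b_i\mapsto f_i$. The {\it Koszul relations} are the elements $f_ib_l-f_lb_i$.

\begin{lemma}\label{key}
Let $J=(f_1,\dots,f_m)\subset K$ be homogeneous ideals of $C$, with
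$\deg f_i=d_i$ and $\nu=\sum_i\dim_k(K/J)_{d_i}$ finite. Assume that
\begin{itemize}
\item[$(*)$] the relations among the $f_i$ are generated by Koszul relations
together with relations of degrees $d$ for which $J_d=K_d$.
\end{itemize}
Let $\sK\subset\sC$ be a lifting of $K$. For each $i$ choose a lift
$\tilde f_i\in\sK_{d_i}$ of $f_i$, and elements $e_{i\alpha}\in\sK_{d_i}$ whose
classes form a basis of $(K/J)_{d_i}$. Then
$$t=(t_{i\alpha})\longmapsto(F_1,\dots,F_m),\qquad
F_i=\tilde f_i-\sum_\alpha t_{i\alpha}e_{i\alpha},$$
is a bijection from $\nn^{\oplus\nu}$ to the set of liftings of $J$ contained in
$\sK$.
\end{lemma}

\begin{proof}
We first show that $\sJ=(F_1,\dots,F_m)$ is a lifting for every $t$. Let
$\sP=\bigoplus_i\sC(-d_i)$ and let $\Phi:\sP\to\sC$ be given by the $F_i$. This
map begins an $S$-free resolution of $\sC/\sJ$. Hence $\Tor_1^S(\sC/\sJ,k)$ is
the module of relations among the $f_i$, modulo those which lift to $\ker\Phi$.
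So it suffices to lift the generators named in $(*)$. A Koszul relation of the
$f_i$ lifts to the Koszul relation of the $F_i$. If $J_d=K_d$, then
$\Phi:\sP_d\to\sK_d$ is onto by Nakayama's lemma. Any lift $a\in\sP_d$ of a
relation of degree $d$ then satisfies $\Phi(a)\in\nn\sK_d=\Phi(\nn\sP_d)$.
Subtracting a suitable element of $\nn\sP_d$ from $a$, we obtain a lift in
$\ker\Phi$.

Conversely, let $\sJ\subset\sK$ be a lifting of $J$. Being the kernel of the
surjection $\sC/\sJ\to\sC/\sK$ of flat modules, $\sK/\sJ$ is flat with reduction
$K/J$. Thus the $e_{i\alpha}$ form an $S$-basis of $(\sK/\sJ)_{d_i}$, and there
are unique $t_{i\alpha}\in S$ for which all $F_i$ lie in $\sJ$. They belong to
$\nn$ because $f_i\in J$, and these $F_i$ generate $\sJ$ by Nakayama's lemma.
\end{proof}

The formula for $F_i$ shows that the bijection is natural as soon as the
elements $\tilde f_i$ and $e_{i\alpha}$ are chosen naturally.

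Let $D_A(S)$ be the set of liftings of $I_A$ in $R_S=R\otimes_kS$. By the
definition of $\GradAlg^{H_A}(R)$, this is the set of local $k$-algebra maps
$\hO_A\to S$. The tangent space $D_A(k[x]/(x^2))$ is $(N_A)_0$ (\cite{HS},
Prop.~1.6). Define $D_B$ in the same way, and put
$$D(S)=\{(\sI_B,\sI_A)\in D_B(S)\times D_A(S)\ :\ \sI_B\subset\sI_A\}.$$

\begin{proposition}\label{compare}
Assume {\rm (c)}. Then

{\rm (i)} there is a natural bijection
$D(S)\simeq D_A(S)\times\nn^{\oplus\epsilon}$;

{\rm (ii)} if there is also a natural bijection
$D(S)\simeq D_B(S)\times\nn^{\oplus\delta}$, then \eqref{iso}--\eqref{dim} hold,
and $A$ is unobstructed if and only if $B$ is.
\end{proposition}

\begin{proof}
(i) Given $\sI_A\in D_A(S)$, apply Lemma~\ref{key} with $\sC=R_S$, $\sK=\sI_A$
and $J=I_B$. Here $(*)$ is (c), and $\nu=\epsilon$. To make the choices natural,
fix a graded vector space complement $W$ of $I_A$ in $R$. A basis of $W$ is an
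$S$-basis of $R_S/\sI_A$, so $R_S=\sI_A\oplus(W\otimes_kS)$. Projection to the
first summand lifts each element of $I_A$ naturally to $\sI_A$.

(ii) The two sides of \eqref{iso} now pro-represent the same functor $D$, so
they are isomorphic (Yoneda's lemma, applied to the quotients by the powers of
the maximal ideals). Taking embedding dimensions gives \eqref{tan}, and taking
Krull dimensions gives \eqref{dim}. A Noetherian local ring is regular exactly
when these two dimensions agree, whence the last statement.
\end{proof}

For fixed $\sI_B$, the pairs $(\sI_B,\sI_A)\in D(S)$ correspond to the liftings
of $I_{A/B}$ in $\sB=R_S/\sI_B$. To prove the theorems it therefore remains to
parametrize these liftings naturally by $\nn^{\oplus\delta}$.

\section{Families of one-dimensional quotients}

In this section $A$ is Cohen--Macaulay of dimension one, $X=\Proj(A)$ and
$Y=\Proj(B)\subset\pp=\Proj(R)$. We prove Theorem~\ref{introone} in the
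following form, where the codimension need not be constant.

\begin{theorem}\label{mainone}
Assume {\rm (c)}. Suppose that for each $y\in X$ the ideal $J_y$ of $X$ in
$\sO_{Y,y}$ is generated by a regular sequence of length $r_y\ge0$, and that for
some integer $j$ we have $B_v\simeq A_v$ for $v<j$ and $\reg(A)\le j$. Then
\eqref{iso}--\eqref{dim} hold with
$$\delta=\sum_{y\in X}r_y\dim_k\sO_{X,y},$$
and $A$ is unobstructed if and only if $B$ is.
\end{theorem}

\begin{proof}
Fix $\sI_B\in D_B(S)$, and let $\sB=R_S/\sI_B$ and $\sY=\Proj(\sB)$; both are
flat. We claim that the natural map $\sJ\mapsto\Proj(\sB/\sJ)$ is a bijection
from the liftings of $I_{A/B}$ in $\sB$ to the flat closed subschemes
$\sX\subset\sY$ with reduction $X$.

Let $\mm$ be the irrelevant ideal. We have $\HH^0_\mm(A)=0$, and $\reg(A)\le j$
gives $\HH^1_\mm(A)_v=0$ for $v\ge j$. Hence $A_v=\HH^0(\sO_X(v))$ for $v\ge j$.
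Any $\sX$ as above is affine, so for $v\ge j$ the module
$M_v=\HH^0(\sO_\sX(v))$ is flat with reduction $A_v$, and $\sB_v\to M_v$ is onto
by Nakayama's lemma. Consider
$$\sJ(\sX)=\bigoplus_{v\ge j}\ker(\sB_v\to M_v).$$
This is the part of degree $\ge j$ of the homogeneous ideal of $\sX$, so it is
an ideal defining $\sX$. The degree $v$ piece of $\sB/\sJ(\sX)$ is $\sB_v$ for
$v<j$ and $M_v$ for $v\ge j$, and in both cases it is flat with reduction $A_v$.
Thus $\sJ(\sX)$ is a lifting of $I_{A/B}$. If $\sJ$ is any lifting which defines
$\sX$, then $\sJ_v=0$ for $v<j$ by Nakayama's lemma, so $\sJ\subset\sJ(\sX)$. As
both ideals have reduction $I_{A/B}$, they are equal. This proves the claim.

Since $X$ is finite, to give $\sX$ is to give a lifting of $J_y$ in
$\sO_{\sY,y}$ for each $y\in X$. Apply Lemma~\ref{key} with
$\sC=\sK=\sO_{\sY,y}$ and $J=J_y$. Condition $(*)$ holds because the generators
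form a regular sequence, and $\nu=r_y\dim_k\sO_{X,y}$. The choices are natural
if we take the images of fixed elements of $\sO_{\pp,y}$. We obtain
$D(S)\simeq D_B(S)\times\nn^{\oplus\delta}$, and Proposition~\ref{compare}
applies.
\end{proof}

In particular we recover Kleppe's result on points in generic position on $Y$,
in the sense of \cite{GMR}.

\begin{corollary}\label{points}
Let $X$ consist of $s$ distinct smooth points of $Y$, and suppose that
$H_A(v)=\min\{H_B(v),s\}$ for all $v$. Assume {\rm (c)}; this holds if $B$ is a
complete intersection or if $H_B(\reg(I_B)+1)\le s$. Then
\eqref{iso}--\eqref{dim} hold with $\delta=\sum_{y\in X}\dim\sO_{Y,y}$.
\end{corollary}

\begin{proof}
The function $H_B$ is non-decreasing because $\depth B\ge1$. The assertion about
(c) follows from this and from $n_{2,i}\le\reg(I_B)+1$. Let $j$ be the least
integer with $H_B(j)\ge s$. Then $B_v\simeq A_v$ for $v<j$, and $H_A(v)=s$ for
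$v\ge j$, so $\reg(A)\le j$. Each $J_y$ is the maximal ideal of a regular local
ring, and Theorem~\ref{mainone} applies.
\end{proof}

\begin{example}
{\rm Condition (c) is strictly weaker than ``(a) or (b)''. Let $Y\subset\pp^3$
consist of $3e$ distinct points cut out on a twisted cubic by a form of degree
$e\ge4$, let $X$ consist of $s$ of them, where $10\le s<3e$, and let $B$ and $A$
be their homogeneous coordinate rings. Then $H_B(v)=\min\{3v+1,3e\}$ and
$H_A(v)=\min\{3v+1,s\}$ for $v\ge0$. The ideal $I_B$ has generators of degrees
$2,2,2,e$. Its minimal relations are two relations of degree $3$ and three
Koszul relations of degree $e+2$. So (a) and (b) both fail, while (c) holds.
Here $\delta=0$ and $\epsilon=3e-s$, and Corollary~\ref{points} gives
$\hO_B\simeq\hO_A[[u_1,\dots,u_{3e-s}]]$.}
\end{example}

\section{Families of Artinian quotients}

When $A$ is Artinian, Lemma~\ref{key} applies to $B$ itself.

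\begin{proof}[Proof of Theorem~\ref{introartin}]
Write $F=\bigoplus_iB(-d_i)$, and let $f_i$ be the corresponding generators of
$I_{A/B}$. Fix $\sI_B\in D_B(S)$, and apply Lemma~\ref{key} with
$\sC=\sK=R_S/\sI_B$ and $J=I_{A/B}$. The relations among the $f_i$ are generated
in degrees $d>j$. In these degrees $A_d=0$, that is, $J_d=B_d$. So $(*)$ holds,
and
$$\nu=\sum_i\dim A_{d_i}=\dim\Hom_B(F,A)_0=\delta.$$
The choices are natural if we take the images of fixed elements of $R$. We
obtain $D(S)\simeq D_B(S)\times\nn^{\oplus\delta}$, and
Proposition~\ref{compare} applies.
\end{proof}

\begin{corollary}\label{trunc}
Let $H_B=(1,h_1,h_2,\dots)$ and $H_A=(1,h_1,\dots,h_{j-1},\alpha,0,\dots)$.
Assume {\rm (c)}; this holds if $B$ is a complete intersection or if
$j\ge\reg(I_B)+2$. Then \eqref{iso}--\eqref{dim} hold with
$\delta=\alpha(h_j-\alpha)$.
\end{corollary}

\begin{proof}
The ideal $I_{A/B}$ vanishes in degrees $<j$, so the relations among its minimal
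generators have degrees $>j$. Exactly $h_j-\alpha$ of these generators have
degree $j$, and each contributes $\alpha$ to $\dim\Hom_B(F,A)_0$. The others
contribute nothing. Now apply Theorem~\ref{introartin}.
\end{proof}

\begin{remark}
{\rm For $\alpha=0$ and $j\ge\reg(I_B)+2$ we have $\delta=\epsilon=0$, so
$\hO_A\simeq\hO_B$. This is the case considered in \cite{Er}. Note also that the
depth of $B$ played no role in the proofs of Theorems~\ref{introartin} and
\ref{mainone}. They hold for an arbitrary graded quotient $B$ if
$\GradAlg^{H_B}(R)$ is replaced by the multigraded Hilbert scheme of \cite{HS}.}
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{Ar} M. Artin. {\it Lectures on deformations of singularities}. Tata
Institute of Fundamental Research, Bombay, 1976.

\bibitem{Er} D. Erman. Murphy's Law for Hilbert function strata in the Hilbert
scheme of points. arXiv:1205.0587.

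\bibitem{FPS} G. Farkas, R. Pandharipande and A. Sammartano. Irrational
components of the Hilbert scheme of points. arXiv:2405.11997.

\bibitem{GMR} A. V. Geramita, P. Maroscia and L. G. Roberts. The Hilbert
function of a reduced $k$-algebra. {\it J. London Math. Soc.} (2) 28 (1983),
443--452.

\bibitem{HS} M. Haiman and B. Sturmfels. Multigraded Hilbert schemes.
{\it J. Algebraic Geom.} 13 (2004), 725--769.

\bibitem{JM} J. Jelisiejew and T. Ma\'ndziuk. Limits of saturated ideals.
arXiv:2210.13579.

\bibitem{K04} J. O. Kleppe. Maximal families of Gorenstein algebras.
{\it Trans. Amer. Math. Soc.} 358 (2006), 3133--3167.

\bibitem{K} J. O. Kleppe. Families of Artinian and one-dimensional algebras.
{\it J. Algebra} 311 (2007), 665--701. Statement numbers refer to
arXiv:math/0601477, January 2006.

\bibitem{KMMNP} J. O. Kleppe, J. Migliore, R. M. Mir\'o-Roig, U. Nagel and
C. Peterson. Gorenstein liaison, complete intersection liaison invariants and
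unobstructedness. {\it Mem. Amer. Math. Soc.} 154 (2001), no.~732.

\bibitem{Mat} H. Matsumura. {\it Commutative ring theory}. Cambridge University
Press, 1986.

\end{thebibliography}
}

\end{document}
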